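\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\vphi}{\varphi}

\title{Intersecting colourings beyond unions of stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Rothschild problem for intersecting families asks which family of $k$-subsets of $[n]$ has the most $r$-colourings without a monochromatic disjoint pair. For fixed $r\ge5$ and $n$ at least quadratic in $k$, the answer is a union of $\lceil r/3\rceil$ stars. Clemens, Das and Tran asked whether stars remain optimal when $k$ is linear in $n$.

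We show that in general they do not, and we find the families that replace them. If $C/r\le k/n\le 1/2-C(\ln r)/r$ and $n$ is large, then the unique optimal family consists of the sets with at least two elements in a fixed $r$-set. This family contains no star. The range covers every fixed density below $1/2$ once $r$ is large, and its lower end is sharp up to the constant. The result comes from a structure theorem that also covers all smaller positive densities. We further disprove a conjecture of Hoppen, Kohayakawa and Lefmann on the optimal families for $t$-intersecting colour classes.
\end{abstract}

\section{Introduction}\label{sec:intro}

An extremal theorem gives a lower bound for a colouring problem: if a structure has no forbidden substructure, then none of its colourings has a monochromatic one. Erd\H{o}s and Rothschild~\cite{E74} asked whether, for two colours and triangles in graphs, one can ever do better. Yuster~\cite{Y96} showed that for large graphs one cannot. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} proved the same for all cliques and up to three colours, and showed that with four or more colours it pays to use several overlapping extremal graphs. The difficulty then lies in deciding how they should overlap; see Pikhurko and Staden~\cite{PS24}.

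We study this question for set families. It turns out that, with many colours, the colour classes of an optimal family should not be modelled on extremal families at all.

\subsection{Erd\H{o}s--Rothschild for intersecting families}

A family is \emph{$t$-intersecting} if any two of its members share at least $t$ elements, and \emph{intersecting} if this holds with $t=1$. The \emph{$t$-star} with \emph{centre} $T$, where $|T|=t$, consists of all members of $\binom{[n]}{k}$ containing $T$. A \emph{star} is a $1$-star. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, stars are the largest intersecting families when $n>2k$.

An \emph{$(r,t)$-colouring} of $\cF\subseteq\binom{[n]}{k}$ is an $r$-colouring of its members whose classes are $t$-intersecting. We call $\cF$ \emph{optimal} if no family in $\binom{[n]}{k}$ has more such colourings. Hoppen, Kohayakawa and Lefmann~\cite{HKL12} proved the following for large $n$, and the explicit bound is due to Clemens, Das and Tran~\cite{CDT18}.

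\begin{theorem}[\cite{CDT18,HKL12}]\label{thm:known}
There is a constant $C'$ such that if $r\ge5$, $k>t\ge1$ and $n\ge C'r^2k(k-t)$, then every optimal family is a union of $\lceil r/3\rceil$ $t$-stars. If $k\ge2t-1$, their centres are pairwise disjoint. If $k\le2t-2$, the $t$-stars themselves are pairwise disjoint.
\end{theorem}

Two questions about this theorem are raised in~\cite{CDT18}. The first concerns its range. For $t=1$ it needs $k=O(\sqrt n)$, while stars are extremal for all $k<n/2$. Do they remain optimal when $k$ is linear in $n$? The second concerns the case $k\le2t-2$, where the centres are not determined. There Hoppen, Kohayakawa and Lefmann conjectured that any two centres of an optimal family share exactly $2t-k-1$ elements (see~\cite[Section~3.3]{CDT18}).

\subsection{Our results}

We first take $t=1$. Fix an $r$-set $R$, and associate one colour with each star centred in $R$. A set with exactly one element in $R$ then has one available colour, so it contributes nothing to the number of colourings. If we discard these sets, the colour belonging to $i\in R$ can also be used on the sets containing $R\setminus\{i\}$. The stars have thereby become families of Hilton--Milner type~\cite{HM67}. A set with $y$ elements in $R$ now has $a(y)$ available colours, where
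\[
a(y)=\begin{cases}0&\text{if }y\le1,\\ y&\text{if }2\le y\le r-2,\\ r&\text{if }y\ge r-1.\end{cases}
\]
Our main result is that this construction is exactly optimal.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $r\ge3$ and all $n\ge n_0(r)$. If
\[
\frac Cr\le\frac kn\le\frac12-\frac{C\ln r}{r},
\]
then $\cF\subseteq\binom{[n]}{k}$ maximises the number of $(r,1)$-colourings if and only if $\cF=\{F:|F\cap R|\ge2\}$ for some $r$-set $R\subseteq[n]$. The maximum is
\[
(1+o(1))\,r!\prod_{y=2}^{r}a(y)^{\binom ry\binom{n-r}{k-y}}.
\]
\end{theorem}

Thus at each fixed density $k/n\in(0,1/2)$, and for all large $r$, the optimal family contains no star. We shall see that the conclusion fails when $r$ is large and $k/n\le1/(4r)$ is fixed, so the lower bound on $k/n$ has the right order.

Unions of stars and the family above belong to a common class. A \emph{weighting} is a function $m$ from the ground set to the non-negative integers with total $r$. Write $m(x)=\sum_{v\in x}m(v)$, and set
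\[
\cT_m=\Big\{F\in\binom{[n]}{k}:m(F)\ge2\Big\}.
\]
Let $\vphi(0)=0$ and $\vphi(y)=\ln y$ for $y\ge1$. If $x$ contains each element independently with probability $p$, we define
\[
\Lambda(m,p)=\E\,\vphi\big(a(m(x))\big)\qquad\text{and}\qquad\Lambda_r(p)=\max_m\Lambda(m,p).
\]
The maximum is over the finitely many partitions of the integer $r$.

\begin{theorem}\label{thm:structure}
There are absolute constants $C$ and $p_0\in(0,1/4)$ with the following property. Fix $r\ge3$ and $\zeta>0$, and set $p_r=\max\{p_0,\,1/2-C(\ln r)/r\}$. If $n$ is large and $p=k/n\in[\zeta,p_r]$, then every family maximising the number of $(r,1)$-colourings equals $\cT_m$ for a weighting with $\Lambda(m,p)=\Lambda_r(p)-o(1)$. The maximum is $\exp\big((\Lambda_r(p)+o(1))\binom nk\big)$.
\end{theorem}

As $p\to0$, maximising $\Lambda(m,p)$ amounts to maximising the product of the non-zero weights. This is the optimisation problem behind Theorem~\ref{thm:known}, and its solutions give unions of stars. Theorem~\ref{thm:main} describes the opposite extreme, where all non-zero weights equal one. We do not treat densities between $p_r$ and $1/2$.

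Our last result concerns the second question. Following the treatment of vector spaces in~\cite{CDT18}, we simplify matters by taking $r$ divisible by three.

\begin{theorem}\label{thm:centres}
Fix $t>\ell\ge3$ and $s\ge2$, and set $k=t+\ell-1$, $r=3s$, $u=\lfloor t/\ell\rfloor$ and $\kappa=(4/3)^\ell$. For large $n$, the centres of every optimal family maximise
\[
\Phi=\sum_{|W|=k+1}\nu(W)\big(\kappa^{\nu(W)-1}-1\big)
\]
among all collections of $s$ $t$-sets with pairwise intersections of size at most $2t-k-1$. Here $\nu(W)$ is the number of centres contained in $W$. Moreover:
\begin{itemize}
\item[(i)] if $s\le u+1$, the optimal family is unique up to isomorphism, and its centres lie in one $(k+1)$-set;
\item[(ii)] if $u\ge\ell$ and $u+2\le s\le\frac{\ell}{2}\kappa^{u-\ell}$, every optimal family has two centres sharing fewer than $2t-k-1$ elements.
\end{itemize}
\end{theorem}

Part (ii) disproves the conjecture of Hoppen, Kohayakawa and Lefmann, for instance when $(r,k,t)=(21,17,15)$.

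The proofs draw on several earlier ideas. As in~\cite{CDT18}, we cover the colour classes by members of a short list of intersecting families, and finish by adding a missing set. Our list comes from the junta method of Dinur and Friedgut~\cite{DF09} and Friedgut and Regev~\cite{FR18}. We compare different biased measures in the manner of Ellis, Keller and Lifshitz~\cite{EKL19}, an approach that Ellis and Lifshitz~\cite{EL19} applied to unions of intersecting families. Hilton--Milner families have been used to cover the sets with two elements in a block by Kiselev and Kupavskii~\cite{KK} and by Inozemtsev and Kupavskii~\cite{IK}, in work on colourings of Kneser graphs.

\subsection{Notation and organisation}

For $0<p<1/2$ we write $q=1-p$, $\delta=1/2-p$ and $\lambda=rp$. The measure $\mu_p$ on $2^X$ is the distribution of a random set containing each element independently with probability $p$. A family is \emph{increasing} if it is closed under taking supersets. Asymptotic notation refers to $n\to\infty$, with $r$ and the other stated parameters fixed.

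In Section~\ref{sec:biased} we solve the limiting problem for $\mu_p$. We deduce Theorems~\ref{thm:main} and~\ref{thm:structure} in Section~\ref{sec:uniform}, and prove Theorem~\ref{thm:centres} in Section~\ref{sec:centres}. Section~\ref{sec:conc} lists some open problems.

\section{The biased problem}\label{sec:biased}

In this section we choose $r$ intersecting families so as to maximise the expected logarithm of the number that contain a random set.

\subsection{An optimisation problem}

Let $X$ be a non-empty finite set. A family in $2^X$ is maximal intersecting precisely when it is increasing and contains exactly one set from each complementary pair. A \emph{system} is an $r$-tuple $\bA=(\cA_1,\dots,\cA_r)$ of such families. Its \emph{value} is
\[
V_p(\bA)=\E\,\vphi(S(x)),\qquad\text{where }S(x)=|\{i:x\in\cA_i\}|\text{ and }x\sim\mu_p.
\]

A map $\sigma:[r]\to X$ determines a weighting $m_\sigma(v)=|\sigma^{-1}(v)|$ and the families
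\[
\cH_i^\sigma=\{x:\sigma(i)\in x,\ m_\sigma(x)\ge2\}\cup\{x:m_\sigma(x)\ge r-1\}.
\]
For $r\ge3$, each of these is increasing and contains exactly one of $x$ and $X\setminus x$, so they form a system. A set $x$ lies in exactly $a(m_\sigma(x))$ of them, and hence this system has value $\Lambda(m_\sigma,p)$.

\begin{prop}\label{prop:biased}
For a suitably small $p_0$ and all $C\ge55/p_0$, the following holds when $r\ge3$ and $0<p\le p_r$. Every system has value at most $\Lambda_r(p)$. If $V_p(\bA)\ge\Lambda_r(p)-\gamma$, where $0\le\gamma\le\min\{p^2,e^{-r}\}$, then there is a map $\sigma:[r]\to X$ with
\[
\sum_{i=1}^r\mu_p(\cA_i\setminus\cH_i^\sigma)\le4rp^{-r}\gamma.
\]
\end{prop}

We shall repeatedly use the fact~\cite[Theorem~2.38]{G99} that every increasing family $\cB$ satisfies
\begin{equation}\label{eq:mono}
\mu_\rho(\cB)\le\mu_{\rho'}(\cB)^{\ln\rho/\ln\rho'}\qquad\text{for }0<\rho\le\rho'<1.
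\end{equation}
Taking $\rho'=1/2$ shows that a maximal intersecting family has $\mu_p$-measure at most $p$. We need a stability version of this bound. Sharper statements of this kind appear in~\cite{EKL19}, and we adapt their argument to get a form convenient for us.

\begin{lemma}\label{lem:star}
If $\cA$ is maximal intersecting and $\mu_p(\cA)=p^{1+\alpha}$, then some element $v$ satisfies
\[
\mu_p(\cA\mid v\notin x)\le(5\alpha/\delta)^{\max\{1,\,\log_4(1/p)\}}.
\]
\end{lemma}

\begin{proof}
We may assume $5\alpha<\delta$. For $p\le\rho\le1/2$, inequality~\eqref{eq:mono} gives
\[
\rho\ge\mu_\rho(\cA)\ge\rho^{1+\alpha}\ge\rho-\alpha/2.
\]
Set $p'=\max\{p,1/4\}$, so that $1/2-p'\ge\delta/2$. By Russo's lemma, the derivative of $\mu_\rho(\cA)$ is $I=\sum_vI_v$, where $I_v=\mu_\rho(\cA\mid v\in x)-\mu_\rho(\cA\mid v\notin x)$. The mean value theorem therefore provides $\rho\in(p',1/2)$ with $I\le1+\alpha/\delta$.

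Let $f$ be the indicator of $\cA$, and let $\mu=\mu_\rho(\cA)$. The $\rho$-biased Fourier coefficients of $f$ satisfy the standard identities (see~\cite[Chapter~8]{OD14})
\[
\sum_{U\ne\emptyset}\hat f(U)^2=\mu(1-\mu),\qquad\sum_U|U|\hat f(U)^2=\rho(1-\rho)I,\qquad\hat f(\{v\})^2=\rho(1-\rho)I_v^2.
\]
Summing $(2-|U|)\hat f(U)^2$ over non-empty $U$ gives $\rho(1-\rho)\sum_vI_v^2\ge2\mu(1-\mu)-\rho(1-\rho)I$. Since $\rho(1-\rho)\ge3/16$ and $\delta\le1/2$, we obtain
\[
\sum_vI_v^2\ge2-\frac{16\alpha}{3}-I\ge1-\frac{4\alpha}{\delta}.
\]
Hence some $v$ has $I_v\ge(1-4\alpha/\delta)/I\ge1-5\alpha/\delta$, and so $\mu_\rho(\cA\mid v\notin x)\le5\alpha/\delta$. The lemma follows from~\eqref{eq:mono}, as $\ln p/\ln\rho\ge\max\{1,\log_4(1/p)\}$.
\end{proof}

\subsection{A structural result}

We now prove Proposition~\ref{prop:biased}. A coarse argument places each family close to a star. An exact comparison then identifies which deviations from the stars are profitable.

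\begin{proof}[Proof of Proposition~\ref{prop:biased}]
Let $\Lambda^*\ge\Lambda_r(p)$ be the supremum of the values of all systems on all ground sets. Suppose $V_p(\bA)\ge\Lambda^*-\min\{p^2,e^{-r}\}$.

\begin{claim}\label{clm:close}
For each $i$ there is an element $\sigma(i)$ with $\mu_p(\cA_i\mid\sigma(i)\notin x)\le(p/2r)^{2/\delta}$.
\end{claim}

We postpone the proof of the claim. Write $m=m_\sigma$, $\cH_i=\cH_i^\sigma$ and
\[
\cG_i=\{x\in\cA_i:\sigma(i)\notin x,\ m(x)\le r-2\}.
\]
Let $g(x)$ count the indices $i$ with $x\in\cG_i$, and let $l(x)$ count those with $x\in\cH_i\setminus\cA_i$. We first check that, for every $x$,
\begin{equation}\label{eq:pointwise}
\vphi(S(x))\le\vphi\big(a(m(x))\big)+g(x)-\frac{l(x)}{2r}.
\end{equation}
If $m(x)\le1$, then $l(x)=0$ and $S(x)\le1+g(x)$, which suffices. Otherwise $S(x)=y-l(x)+g(x)$, where $y=a(m(x))\in[2,r]$. The increments of $\vphi$ are less than $1$, so it is enough to show $\vphi(y)-\vphi(y-l)\ge l/(2r)$ for $0\le l\le y$. The left-hand side is at least $l/y$ when $l<y$, and at least $\ln2$ when $l=y$. This proves~\eqref{eq:pointwise}.

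Next we show that the gains are much rarer than the losses. The family $\cG_i$ is the union, over $j\ne i$, of
\[
\cG_{ij}=\{x\in\cA_i:\sigma(i),\sigma(j)\notin x\},
\]
where $\sigma(j)$ may equal $\sigma(i)$. Regard $\cG_{ij}$ as an increasing family $\cB$ on $X\setminus\{\sigma(i),\sigma(j)\}$. Since $\cA_i$ is increasing, Claim~\ref{clm:close} gives $\mu_p(\cB)\le(p/2r)^{2/\delta}$. The complements of the members of $\cG_{ij}$ lie in $\cH_i\setminus\cA_i$, and therefore $\mu_p(\cH_i\setminus\cA_i)\ge p^2\mu_q(\cB)$.

Set $\theta=\ln q/\ln p$. We have $1-\theta\ge\delta$. Indeed, $\theta<1/4$ when $p<1/4$, while $1-\theta=\ln(q/p)/\ln(1/p)\ge4\delta/\ln4$ when $p\ge1/4$. By~\eqref{eq:mono},
\[
\mu_p(\cG_{ij})\le\mu_p(\cB)\le\mu_p(\cB)^{1-\theta}\mu_q(\cB)\le\Big(\frac p{2r}\Big)^2\mu_q(\cB)\le\frac{\mu_p(\cH_i\setminus\cA_i)}{4r^2}.
\]
Summing over $i$ and $j$ gives $\E g\le\E l/(4r)$. Together with~\eqref{eq:pointwise}, this yields
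\begin{equation}\label{eq:stability}
V_p(\bA)\le\Lambda(m,p)-\frac1{4r}\sum_i\mu_p(\cH_i\setminus\cA_i).
\end{equation}
As $\bA$ can have value arbitrarily close to $\Lambda^*$, it follows that $\Lambda^*=\Lambda_r(p)$.

It remains to reverse the set difference in~\eqref{eq:stability}. Let $R$ be the image of $\sigma$. For $w\subseteq R$ with $w\notin\cH_i$, let $\cB_w=\{x\subseteq X\setminus R:x\cup w\in\cA_i\}$, an increasing family. Complementation exchanges $\cA_i\setminus\cH_i$ and $\cH_i\setminus\cA_i$, so
\[
\mu_p(\cH_i\setminus\cA_i)\ge p^r\sum_w\mu_q(\cB_w)\ge p^r\sum_w\mu_p(\cB_w)\ge p^r\mu_p(\cA_i\setminus\cH_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:close}]
Fix $i$, and write $\mu_p(\cA_i)=\mu=p^{1+\alpha}$. We distinguish two cases.

\medskip\noindent\emph{Case 1: $\lambda\delta\ge55\ln r$.} In particular, $p,\delta\ge1/r$. For integers $y\ge0$, define
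\[
\hat\vphi(y)=\int_0^{1/4}\frac{e^{-z}-e^{-zy}}z\,dz+\int_{1/4}^\infty\frac{e^{-z}}z\,dz.
\]
For $y\ge1$, the formula $\ln y=\int_0^\infty(e^{-z}-e^{-zy})\,dz/z$ gives $\hat\vphi(y)-\vphi(y)=\int_{1/4}^\infty e^{-zy}\,dz/z$. For $y=0$, the first integral lies in $[-1/4,0]$ and the second in $[e^{-1}\ln4,4]$. Hence
\[
0\le\hat\vphi(y)-\vphi(y)\le4e^{-y/4}\qquad\text{for all }y\ge0.
\]
Let $B\sim\mathrm{Bin}(r,p)$. The system of $r$ distinct stars shows that $\Lambda^*\ge\E\vphi(B)$, and we have $\E e^{-B/4}\le e^{-\lambda/5}$. Therefore
\begin{equation}\label{eq:laplace}
\E\hat\vphi(B)-\E\hat\vphi(S)\le4e^{-\lambda/5}+e^{-r}\le5e^{-\lambda/5}.
\end{equation}

On the other hand, put $\tau=1-e^{-z}$. Then $e^{-zS}$ is the product of the non-negative decreasing functions $1-\tau\mathbf 1_{\cA_j}$. Harris's inequality~\cite{H60} and the bounds $\mu_p(\cA_j)\le p$ give
\[
\E e^{-zS}\ge(1-\tau p)^{r-1}(1-\tau\mu)=\E e^{-zB}+\tau(p-\mu)(1-\tau p)^{r-1}.
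\]
For $z\le1/(4r)$ we have $\tau\ge z/2$ and $(1-\tau p)^{r-1}\ge3/4$. Integrating, we find that the left-hand side of~\eqref{eq:laplace} is at least $(p-\mu)/(11r)$. Thus
\[
p-\mu\le55re^{-\lambda/5}\le55r^{1-11/\delta}\le p/2,
\]
which implies $\alpha\le3(p-\mu)/p$. Since $r\ge3$, we obtain
\[
5\alpha/\delta\le825r^{3-11/\delta}\le r^{-6/\delta}\le(p/2r)^{2/\delta},
\]
and Lemma~\ref{lem:star} completes this case.

\medskip\noindent\emph{Case 2: $\lambda\delta<55\ln r$.} If $\delta\ge C(\ln r)/r$, then $p<55/C\le p_0$. So $p\le p_0$ in any event, and $\delta\ge1/4$. From $rp<220\ln r$ we deduce, for small $p_0$, that $r\le p^{-2}$ and $\lambda\le440\ln(1/p)$.

A weighting with $\lfloor r/2\rfloor\ge r/3$ weights that are each at least two shows that
\begin{equation}\label{eq:pairs}
\Lambda_r(p)\ge(1-e^{-\lambda/3})\ln2\ge\min\{\lambda,1\}/6.
\end{equation}
Hence $V_p(\bA)\ge\min\{\lambda,1\}/7$. Let $Y=S-\mathbf 1_{\cA_i}$, and observe that
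\[
V_p(\bA)\le\E\vphi(Y)+\mu\ln2\qquad\text{and}\qquad\Prb(Y\ge1)\ge\Prb(S\ge2)\ge V_p(\bA)/\ln r.
\]
Now consider replacing $\cA_i$ with a second copy of another family $\cA_j$. We have
\[
\sum_{j\ne i}\E\big[\vphi(Y+\mathbf 1_{\cA_j})-\vphi(Y)\big]=\E\big[Y(\vphi(Y+1)-\vphi(Y))\big]\ge\Prb(Y\ge1)\ln2.
\]
Some such replacement therefore has value at least $\E\vphi(Y)+\Prb(Y\ge1)(\ln2)/r$. This value is at most $V_p(\bA)+p^2$, so
\[
\mu\ge\frac{\min\{\lambda,1\}}{7r\ln r}-2p^2\ge\frac{p}{6160\ln^2(1/p)}-2p^2.
\]
If $p_0$ is small enough, this forces $5\alpha/\delta\le4^{-32}$. The bound in Lemma~\ref{lem:star} is then at most $p^{32}\le(p/2r)^8\le(p/2r)^{2/\delta}$.
\end{proof}

\subsection{The optimal weights}

We next show that, once $\lambda$ is large, it is always profitable to split a weight.

\begin{lemma}\label{lem:weights}
If $C$ is a sufficiently large absolute constant and $C/r\le p<1/2$, then $\Lambda(m,p)=\Lambda_r(p)$ only when all non-zero weights of $m$ equal one.
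\end{lemma}

\begin{proof}
Throughout, $\lambda\ge C$ is large. Suppose $m$ attains the maximum, has $s$ non-zero weights, and has largest weight $w=m(v)\ge2$. Note that $w\ge r/s$. Let $\pi=q^s$ be the probability that $m(x)=0$.

We first bound $\pi$. For $z\ge1/2$ we have $\ln z\ge(z-1)-2(z-1)^2$, and for $z<1/2$ the right-hand side is negative. Applying this with $z=B/\lambda$, where $B\sim\mathrm{Bin}(r,p)$, and using Chernoff's bound, we get
\[
\Lambda_r(p)\ge\E\vphi(B)\ge\ln\lambda-2/\lambda-e^{-\lambda/8}\ln\lambda\ge\ln\lambda-3/\lambda.
\]
For $y\ge1$ we have $\vphi(a(y))\le\ln\lambda+y/\lambda-1+1/(r-1)$, so $\Lambda(m,p)\le\ln\lambda-\pi(\ln\lambda-1)+1/\lambda$. It follows that $\pi\le5/(\lambda\ln\lambda)$. Since $\pi\ge2^{-s}$, the number $s$ is also large.

Move one unit of weight from $v$ to a new element, and call the result $m'$. With $Y=m(x\setminus\{v\})$,
\[
\E\vphi(m'(x))-\E\vphi(m(x))=pq\,\E D,\quad\text{where } D=\vphi(Y+w-1)+\vphi(Y+1)-\vphi(Y+w)-\vphi(Y).
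\]
If $Y=0$, which has probability at most $2\pi$, then $D\ge-2/w$. Otherwise
\[
D=\ln\Big(1+\frac{w-1}{Y(Y+w)}\Big)>0.
\]
By Markov's inequality, $1\le Y\le2\lambda$ with probability at least $1/4$, and in that event $D\ge\min\{w,\lambda\}/(24\lambda^2)$. Hence
\[
\E D\ge\frac{\min\{w,\lambda\}}{96\lambda^2}-\frac{4\pi}w\ge\frac{\min\{w,\lambda\}}{100\lambda^2}.
\]
For the last step we use $\pi\le5/(\lambda\ln\lambda)$ when $w\ge\sqrt\lambda$, and $\pi\le e^{-pr/w}\le e^{-\sqrt\lambda}$ otherwise. Since $\min\{w,\lambda\}\ge\lambda/s$ and $\lambda\le r/2$, we have $pq\,\E D\ge p/(100sr)$.

Finally, $\vphi(a(y))$ and $\vphi(y)$ differ only at $y=r-1$. Thus $\Lambda(m',p)\ge\E\vphi(m'(x))$, while
\[
\Lambda(m,p)-\E\vphi(m(x))\le\frac2r\,sp^{s-1}\le\frac{8s2^{-s}p}{r}<\frac{p}{100sr}.
\]
So $\Lambda(m',p)>\Lambda(m,p)$, a contradiction.
\end{proof}

By contrast, if $\lambda\le1/4$, the weighting by ones has value at most $(\ln3)\,\E\binom B2\le0.55\lambda^2$, which is smaller than the bound in~\eqref{eq:pairs}. Given Theorem~\ref{thm:structure}, this proves the sharpness claimed after Theorem~\ref{thm:main}.

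\section{Families of linear uniformity}\label{sec:uniform}

We now fix $r$ and $\zeta$, let $p=k/n\in[\zeta,p_r]$, and write $N=\binom nk$. In this section a \emph{colouring} is an $(r,1)$-colouring, and $c(\cF)$ is the number of colourings of $\cF$. We use without comment that the trace of a random $k$-set on a set of bounded size has distribution within $o(1)$ of $\mu_p$.

\subsection{Exceptional sets}

Given $\sigma:[r]\to[n]$, write $\cT_\sigma=\cT_{m_\sigma}$ and
\[
P_\sigma=\prod_{F\in\cT_\sigma}a(m_\sigma(F))=\exp\big((\Lambda(m_\sigma,p)+o(1))N\big).
\]
In a colouring of any family, call a set \emph{$\sigma$-exceptional} if it has colour $i$ but does not lie in $\cH_i^\sigma$. A colouring with no such set is \emph{$\sigma$-perfect}. The family $\cT_\sigma$ has exactly $P_\sigma$ $\sigma$-perfect colourings. Our first lemma shows that a small positive number of exceptional sets is very costly.

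\begin{lemma}\label{lem:exceptional}
There is $\eta=\eta(r,\zeta)>0$ such that, for large $n$, every $\cF\subseteq\binom{[n]}k$ and every $\sigma$, at most $P_\sigma/N$ colourings of $\cF$ have between $1$ and $\eta N$ $\sigma$-exceptional sets.
\end{lemma}

\begin{proof}
Let $R$ be the image of $\sigma$, and set $n'=n-|R|$ and $\vartheta=p_r/(1-p_r)<1$. There are at most $(3rN/b)^b$ ways to choose $b$ exceptional sets and their colours. At least $b/(r2^r)$ of these sets share a colour $i$ and a trace $w$ on $R$. Since $w\notin\cH_i^\sigma$, we have $R\setminus w\in\cH_i^\sigma$.

Take the complements of these sets in $[n]\setminus R$. They form a family of $d$-sets, where $d=n'-k+|w|$, whose size we write as $\binom zd$ with $z\in[d,n']$. Set $h=k-|R\setminus w|$, so that $d-h=n-2k$ and $h/d\le\vartheta$. By Lov\'asz's form of the Kruskal--Katona theorem~\cite[Exercise~13.31]{L79}, at least $\binom zh$ $h$-sets are contained in a member of this family. The ratios $(z-j)/(n'-j)$ are non-increasing in $j$, so
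\[
\binom zh\Big/\binom{n'}h\ge\left(\binom zd\Big/\binom{n'}d\right)^{h/d}\ge\Big(\frac{b}{r2^rN}\Big)^\vartheta.
\]
Adding $R\setminus w$ to such an $h$-set gives a $k$-set in $\cH_i^\sigma$ that is disjoint from a set of colour $i$. As $\binom{n'}h=\Omega(N)$, at least $c_1b(N/b)^{1-\vartheta}$ members of $\cT_\sigma$ lose an available colour, where $c_1=c_1(r,\zeta)>0$.

Each of these members contributes a factor between $2$ and $r$ to $P_\sigma$, and we may reduce that factor by one. This remains valid if the member is exceptional or absent from $\cF$, since it then contributes a factor of $1$. The number of colourings in question is therefore at most
\[
P_\sigma\sum_{1\le b\le\eta N}\exp\Big(b\ln\frac{3rN}b-\frac{c_1}r\,b\Big(\frac Nb\Big)^{1-\vartheta}\Big).
\]
For small $\eta$, each exponent is at most $-\frac{c_1}{2r}b^\vartheta N^{1-\vartheta}\le-\frac{c_1}{2r}N^{1-\vartheta}$, and the lemma follows.
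\end{proof}

\subsection{The optimal families}

To apply Proposition~\ref{prop:biased} we need the following theorem of Friedgut and Regev~\cite{FR18}. The form that is uniform in $k/n$ is the case $t=1$ of the junta approximation theorem of Ellis, Keller and Lifshitz~\cite{EKL24}.

\begin{theorem}\label{thm:junta}
For all $\xi,\varepsilon>0$ there is $j$ such that the following holds when $n$ is large and $\xi n<k<(1/2-\xi)n$. For every intersecting $\cG\subseteq\binom{[n]}k$ there are a set $J$ of at most $j$ elements and an intersecting family $\cA\subseteq2^J$ such that all but $\varepsilon\binom nk$ members $G$ of $\cG$ satisfy $G\cap J\in\cA$.
\end{theorem}

We may take $J$ non-empty and $\cA$ maximal intersecting.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\cF$ be optimal. Then $c(\cF)\ge P_\sigma$ for every $\sigma$, and so $c(\cF)\ge\exp((\Lambda_r(p)-o(1))N)$. Take $\eta$ from Lemma~\ref{lem:exceptional}. Choose $0<\gamma\le\min\{\zeta^2,e^{-r}\}$ with $4r\zeta^{-r}\gamma\le\eta/2$. Then choose $0<\varepsilon\le\eta/(4r)$ so that $\sum_{b\le r\varepsilon N}\binom Nbr^b\le e^{\gamma N/2}$.

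Apply Theorem~\ref{thm:junta} to the classes of a colouring of $\cF$. This produces a system $\bA$ on a set $X$ of at most $rj$ elements, such that all but $r\varepsilon N$ members of $\cF$ have their trace on $X$ in the family belonging to their colour. There are $n^{O(1)}$ possible systems, and each arises from at most
\[
e^{\gamma N/2}\prod_{F\in\binom{[n]}k}\max\{1,S(F\cap X)\}=\exp\big((V_p(\bA)+\gamma/2+o(1))N\big)
\]
colourings. Hence the systems of value less than $\Lambda_r(p)-\gamma$ account for $o(c(\cF))$ colourings.

For each remaining system, Proposition~\ref{prop:biased} gives a map $\sigma$ such that the corresponding colourings have at most $(\eta/2+r\varepsilon+o(1))N\le\eta N$ $\sigma$-exceptional sets. There are $n^r=o(N)$ maps $\sigma$. By Lemma~\ref{lem:exceptional}, all but $o(c(\cF))$ colourings are therefore $\sigma$-perfect for some $\sigma$.

Call $\sigma$ \emph{active} if $\cF$ has at least $c(\cF)/n^{r+1}$ $\sigma$-perfect colourings. All but $o(c(\cF))$ colourings are perfect for an active map. If $\sigma$ is active, then $\cF\subseteq\cT_\sigma$ and
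\begin{equation}\label{eq:active}
c(\cF)/n^{r+1}\le2^{-|\cT_\sigma\setminus\cF|}P_\sigma\le2^{-|\cT_\sigma\setminus\cF|}c(\cF).
\end{equation}
Thus $|\cT_\sigma\setminus\cF|=O(\ln n)$. Membership in $\cT_\sigma$ depends on at most $r$ elements, so two distinct families of this form differ in $\Omega(N)$ sets. It follows that all active maps give the same family $\cT$.

Suppose $G\in\cT\setminus\cF$. Every colouring that is perfect for an active map extends to $G$ in at least two ways, so $c(\cF\cup\{G\})\ge(2-o(1))c(\cF)$. This contradicts optimality, and hence $\cF=\cT$. Finally,~\eqref{eq:active} shows that $\ln c(\cF)=\ln P_\sigma+O(\ln n)$ for active $\sigma$. This gives both $\Lambda(m_\sigma,p)=\Lambda_r(p)-o(1)$ and the stated maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preceding proof with $\zeta=C/r$. By Lemma~\ref{lem:weights} and compactness, every weighting other than that by ones has value bounded away from $\Lambda_r(p)$ on the given interval. Hence every active map is injective, and $\cF=\{F:|F\cap R|\ge2\}$, where $R$ is the image of any active map. All families of this form are isomorphic, so all of them are optimal.

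The family $\cF$ determines $R$. The $r!$ bijections $\sigma:[r]\to R$ have a common value $P$ of $P_\sigma$, which is the product in the theorem. Thus $c(\cF)\le(1+o(1))r!P$.

For the lower bound, take two such bijections with $\sigma(i)\ne\sigma'(i)$. There are $\Omega(N)$ $k$-sets in $\cH_i^\sigma\setminus\cH_i^{\sigma'}$, so at most $e^{-\Omega(N)}P$ colourings are perfect for both. Hence $c(\cF)\ge(1-o(1))r!P$.
\end{proof}

\section{Unions of disjoint $t$-stars}\label{sec:centres}

In this section $k$, $t$ and $r=3s$ are fixed as in Theorem~\ref{thm:centres}. By Theorem~\ref{thm:known}, we need only consider unions $\cF$ of pairwise disjoint $t$-stars $\cS_1,\dots,\cS_s$. Disjointness means that their centres satisfy $|T_j\setminus T_i|\ge\ell$ for $i\ne j$, or equivalently $|T_i\cap T_j|\le2t-k-1$. The choice of centres matters only through the colourings in which some class meets two of the stars, and the next lemma counts these.

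\begin{lemma}\label{lem:mixed}
The number of $(r,t)$-colourings of $\cF$ is $A_n+(\Phi+o(1))B_n$, where $A_n$ and $B_n>0$ do not depend on the centres.
\end{lemma}

\begin{proof}
Each star has size $N_0=\binom{n-t}{\ell-1}$. If $G\in\cS_j$ and $i\ne j$, then $|G\cap T_i|\le t-1$, and there are two possibilities.
\begin{itemize}
\item[(a)] If $|G\cap T_i|\le t-2$, only $O(n^{\ell-3})$ members of $\cS_i$ share $t$ elements with $G$.
\item[(b)] If $|G\cap T_i|=t-1$, the $\ell$-set $G\setminus T_i$ contains, and hence equals, $T_j\setminus T_i$. So $G$ lies in the $(k+1)$-set $W=T_i\cup T_j$. The members of $\cS_i$ sharing $t$ elements with $G$ are those meeting $W\setminus T_i$, and their number is
\[
L=\binom{n-t}{\ell-1}-\binom{n-t-\ell}{\ell-1}=(\ell+o(1))\binom n{\ell-2}.
\]
\end{itemize}

Let $\fM$ be the collection of $t$-intersecting subfamilies of $\cF$ that meet at least two stars. For each $i$, a family $\cG\in\fM$ has a member outside $\cS_i$, which confines $\cG\cap\cS_i$ to $O(n^{\ell-2})$ sets. Therefore $|\cG|=o(N_0)$ and $|\fM|=e^{o(N_0)}$.

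Call a colour \emph{mixed} if its class is in $\fM$. The number $A_n$ of colourings without mixed colours depends only on $r$, $s$ and $N_0$. Any other colouring can be specified by choosing the mixed classes, assigning $m_i\ge1$ of the remaining colours to $\cS_i$, and colouring the rest of each star. A given vector $(m_1,\dots,m_s)$ accounts for at most $e^{o(N_0)}(\prod_im_i)^{N_0}$ colourings.

As $\sum_im_i\le3s-1$, the product is at most $2\cdot3^{s-1}$. Equality requires exactly one mixed colour, one star with two colours, and three colours for every other star. All other cases are exponentially smaller in $N_0$. In the case of equality, all but an $o(1)$ proportion of the colourings use every colour, and these are specified only once. The number of colourings with a mixed colour is thus
\begin{equation}\label{eq:mixed}
(1+o(1))\frac{r!}{2\cdot6^{s-1}}(2\cdot3^{s-1})^{N_0}\Big(\sum_{i=1}^sZ_i+o(1)\Big),\quad\text{where } Z_i=\sum_{\cG\in\fM}2^{-|\cG\cap\cS_i|}3^{-|\cG\setminus\cS_i|}.
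\end{equation}

We now estimate $Z_i$. Say $\cG\in\fM$ has \emph{type $(j,W)$} if $W\supseteq T_j$ is a $(k+1)$-set containing every member of $\cG\setminus\cS_j$. Only $O(1)$ families have more than one type.

There are $\ell(\nu(W)-1)$ members of $\cF\setminus\cS_j$ inside $W$, and any two of them share $k-1\ge t$ elements. Apart from $O(1)$ families that miss $\cS_j$, a family of type $(j,W)$ consists of an arbitrary non-empty collection of these sets, together with an arbitrary non-empty collection of the $L$ members of $\cS_j$ meeting $W\setminus T_j$. The contribution of type $(j,W)$ to $Z_i$ is therefore
\[
\big(\kappa^{\nu(W)-1}-1\big)(3/2)^L+O(1)\quad\text{if }j=i,\qquad\text{and}\qquad O\big((4/3)^L\big)\quad\text{if }j\ne i.
\]

Next consider families with no type. Suppose first that, for some $j$, every member of $\cG\setminus\cS_j$ is as in (b) with respect to $T_j$. There are then $O(1)$ choices for $\cG\setminus\cS_j$. The members of $\cG\cap\cS_j$ must meet two different $\ell$-sets outside $T_j$, which confines them to $(\ell-1+o(1))\binom n{\ell-2}$ sets. These families contribute $o((3/2)^L)$.

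Otherwise, for every $j$, some member of $\cG\setminus\cS_j$ is as in (a) with respect to $T_j$. There are at most $n^{O(1)}\exp(O(n^{\ell-3}))$ such families, which is again $o((3/2)^L)$ because $\ell\ge3$. Hence $\sum_iZ_i=(\Phi+o(1))(3/2)^L$, and the lemma follows from~\eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centres}]
There are finitely many configurations of centres up to isomorphism, so Lemma~\ref{lem:mixed} shows that the optimal ones maximise $\Phi$.

The centres inside a $(k+1)$-set $W$ have pairwise disjoint complements in $W$, each of size $\ell$. Hence $\nu(W)\le u+1$, and any such number of centres can be placed in $W$. Two centres lie in at most one common $W$, and $(\kappa^h-1)/h$ is strictly increasing in $h$. So if $\nu(W)\le h+1$ for all $W$, then
\begin{equation}\label{eq:phi}
\Phi\le s(s-1)\frac{\kappa^h-1}h,
\end{equation}
with equality exactly when every pair of centres lies in some $W$ with $\nu(W)=h+1$. Taking $h=s-1$ proves (i).

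For (ii), suppose all pairs of centres share exactly $2t-k-1=t-\ell$ elements. Given $W$, there is a centre $T\not\subseteq W$, since $s\ge u+2$. Put $d=|T\setminus W|\ge1$. For each centre $T_i\subseteq W$, the set $W\setminus T_i$ contains $(t-d)-(t-\ell)=\ell-d$ elements of $T$, and hence $d$ elements outside $T$. As $|W\setminus T|=\ell+d$, we get $\nu(W)d\le\ell+d$, and so $\nu(W)\le\ell+1$. By~\eqref{eq:phi}, $\Phi<s^2(\kappa^\ell-1)/\ell$.

Instead, take $\lfloor s/(u+1)\rfloor$ disjoint $(k+1)$-sets and place $u+1$ centres in each. Make the remaining centres disjoint from these sets and from one another. This configuration has
\[
\Phi\ge\frac s2(\kappa^u-1)\ge\frac s2\kappa^{u-\ell}(\kappa^\ell-1)\ge\frac{s^2}\ell(\kappa^\ell-1),
\]
so the first configuration is not optimal.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that, for linear uniformity and many colours, unions of stars give way to families built from Hilton--Milner colour classes. Several cases remain open.

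\paragraph{Densities close to one half}
We do not know whether Theorem~\ref{thm:structure} holds for all $r$ and all fixed $p<1/2$. The proof of Proposition~\ref{prop:biased} needs a small increasing family to be much larger under $\mu_q$ than under $\mu_p$, and this advantage disappears as $p\to1/2$. The construction is already competitive for five colours. At $p=1/2$, five unit weights have value $(10\ln6+6\ln5)/32>0.861$, while the weights $(3,2)$ have value $(\ln30)/4<0.851$.

\paragraph{The transition}
When $rp$ is of constant order, Theorem~\ref{thm:structure} reduces the problem to maximising $\Lambda(m,p)$ over the partitions of $r$. It would be interesting to locate the densities at which the optimal weights change, and to allow $r$ to grow with $n$.

\paragraph{Configurations of centres}
A full description of the optimal families for $k\le2t-2$ is probably out of reach. Take $t=\ell^2$ and $s=\ell^2+\ell+1$, so that $u=\ell$. If equality holds in~\eqref{eq:phi} with $h=\ell$, then the sets $W$ with $\nu(W)\ge2$ define the lines of a projective plane of order $\ell$ on the centres. Conversely, the complements of the lines of such a plane attain equality. Knowing the optimal families for these parameters would therefore decide which orders projective planes can have.

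\end{document}
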